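\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Req}{Requirement}
\newcommand{\MD}{\textsc{Metric Dimension}}
\newcommand{\WMD}{\textsc{Weighted Metric Dimension}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title{Complexity of Metric Dimension on Solid Plane Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of vertices of a graph is resolving if every vertex is determined by its distances to the set, and \MD{} asks for a smallest such set. The problem is polynomial on outerplanar graphs, but it is NP-complete on planar graphs, even at treewidth two. We show that its tractability extends to a large class of planar graphs of unbounded treewidth. Call a plane graph \emph{solid} if every vertex that is not on the outer face has degree at least four and lies on no triangular face. We give a polynomial-time algorithm that finds a resolving set of minimum weight in a solid plane graph. The class contains all outerplanar graphs, all grid graphs without holes, and all squaregraphs, so the algorithm answers two questions of D\'iaz, Pottonen, Serna and van Leeuwen. Both conditions in the definition are needed: \MD{} is NP-complete on bipartite planar graphs of minimum degree three and on planar graphs of minimum degree four.
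\end{abstract}

\section{Introduction}

A vertex $z$ of a connected graph $G$ \emph{resolves} two vertices $x,y$ if $d(z,x)\neq d(z,y)$. A set that contains such a vertex for every pair of distinct vertices is a \emph{resolving set}, and its members are called \emph{landmarks}. The notion goes back to Slater~\cite{Slater} and to Harary and Melter~\cite{HM}. \MD{} is the problem of finding a resolving set of minimum size. In \WMD{} the vertices carry nonnegative integer weights and the total weight is minimized~\cite{ELW}.

The problem is easy on trees~\cite{KRR}. D\'iaz, Pottonen, Serna and van Leeuwen~\cite{DPSV} proved that it is NP-complete on planar graphs of maximum degree six, and they solved it in time $O(n^{12})$ on outerplanar graphs. They asked how much further tractability reaches, and they pointed out that the usual techniques for planar graphs do not apply, because a landmark acts at arbitrary distance.

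Most later work has looked for the answer among graphs of small width, and it has mainly found hardness. Bonnet and Purohit~\cite{BP} proved W[1]-hardness with respect to treewidth, and Li and Pilipczuk~\cite{LP} proved NP-hardness at treewidth~$24$. In 2026, Benoit~\cite{Benoit} lowered this to treewidth two, and Chakraborty, Ordyniak and Siebertz~\cite{COS} proved NP-hardness on planar graphs of treewidth three without induced cycles longer than four. Polynomial algorithms are known under further restrictions. They cover trees with a fixed number of extra edges~\cite{ELW}, bounded tree-length together with bounded degree~\cite{BFGR}, chordal graphs of bounded treewidth~\cite{BDP}, and bounded bag-connected pathwidth~\cite{COS}.

D\'iaz et al.\ also asked for the complexity on irregular grids, with or without holes, and for the complexity of the weighted problem on outerplanar graphs. Both questions are still listed as open in~\cite{Benoit}. Full rectangular grids have metric dimension two~\cite{KRR}, and the weighted problem has been solved for them~\cite{AE}. Apart from such explicit families, every class of planar graphs on which we know the problem to be tractable has bounded treewidth.

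\paragraph{Our Results}
We show that outerplanar graphs belong to a much larger tractable class, which is defined by a curvature condition and not by width. A vertex or face of a plane graph is \emph{inner} if it is not on the outer face, respectively is not the outer face.

\begin{definition}
A connected plane graph is \emph{solid} if every inner vertex has degree at least four and lies on no face of length three.
\end{definition}

\begin{theorem}\label{thm:main}
\WMD{} can be solved in polynomial time on solid plane graphs.
\end{theorem}

Outerplane graphs are solid, since they have no inner vertices. So are the grid graphs without holes, that is, the connected subgraphs of the square lattice whose inner faces are unit squares. More generally, the class contains every plane graph whose inner faces have length at least four and whose inner vertices have degree at least four. These are the $(4,4)$-graphs of~\cite{CDV}; they include the squaregraphs and all hole-free patches of the regular tilings $\{p,q\}$ with $p,q\ge4$. There is no bound on the degrees or the face lengths, and the treewidth can be of order $\sqrt n$.

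Theorem~\ref{thm:main} thus contains the polynomial-time solvability of the outerplanar case, extends it to weights, and settles the case of grids without holes. We also show that the problem becomes NP-complete, even without weights, if ``degree at least four'' is relaxed to ``degree at least three'' or if triangles are allowed (Theorem~\ref{thm:hard}).

\paragraph{Overview of the NP-Hardness Proof}
We reduce from \textsc{Vertex Cover} on cubic plane graphs. A landmark is forced into every face. These landmarks resolve all pairs except one pair for each edge, and that pair can be resolved only from an endpoint of the edge.

\paragraph{Overview of the Algorithm}
A solid plane graph need not have small separators. It is, however, cut by a system of curves, called \emph{walls}, such that the distance between two vertices is half the number of walls between them. We express resolvability by a polynomial number of constraints and assign each constraint to a place in the graph. Our main lemma says that, for all the constraints placed on one side of a wall, any set of landmarks on the other side can be replaced by a constant number of its members. The length of the wall does not matter. We then decompose the graph along cuts that consist of at most three walls and one vertex, and apply dynamic programming.

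Several ingredients come from earlier work. Walls are the alternating cuts of Prisacaru, Soltan and Chepoi~\cite{PSC}, see also~\cite{CDV}; we prove the properties that we need. Lemma~\ref{lem:quartet} says that they are weakly compatible in the sense of Bandelt and Dress~\cite{BD}; compare~\cite{BC} for bipartite graphs. Requirement~\ref{req:hidden} is taken from~\cite{DPSV}, and our roots are the bifurcation points of that paper. Dynamic programming across cuts without large induced matchings is the idea behind mim-width~\cite{Vatshelle,STV}.

\section{Preliminaries}

Graphs are finite, simple and connected, and have at least three vertices. A plane graph is given with its embedding. A \emph{geodesic} is a shortest path, and $I(u,v)$ is the set of vertices that lie on geodesics from $u$ to $v$. A set of vertices is \emph{convex} if it contains $I(u,v)$ for all its members $u,v$.

A \emph{half-edge} at $v$ is an ordered pair $(v,u)$ such that $uv$ is an edge. The embedding orders the half-edges at $v$ cyclically, and the \emph{angle} between two of them is their distance in this cyclic order.

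\begin{proposition}
Every inner face of a solid plane graph is bounded by a cycle.
\end{proposition}
\begin{proof}
Otherwise there is a closed curve that runs through an inner face, meets the graph in a single vertex $c$, and encloses at least one vertex. Consider the subgraph formed by $c$ and everything enclosed, and let it have $n'$ vertices, $m'$ edges and $f'$ faces. Its vertices other than $c$ are inner vertices of the original graph. Hence $2m'\ge 4(n'-1)+1$ and $2m'\ge4(f'-1)+2$. Adding these and using Euler's formula gives $4m'\ge 4m'+3$, which is absurd.
\end{proof}

A \emph{squaregraph} is a connected plane graph whose inner faces are $4$-cycles and whose inner vertices have degree at least four. A walk in it is \emph{straight} if no two consecutive edges are equal or lie on a common inner face. Squaregraphs are median graphs, and filling their inner faces yields CAT(0) square complexes. We use two standard consequences; see~\cite{BCE,Chepoi,BCsurvey}.

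\begin{proposition}\label{prp:square}
In a squaregraph, every straight walk is a convex path, and pairwise intersecting convex sets have a common vertex.
\end{proposition}

In particular, two straight paths are disjoint or intersect in a subpath. We also use the following weak form of the Hanani--Tutte theorem~\cite{Tutte}.

\begin{proposition}\label{prp:HT}
If a nonplanar graph is drawn in the plane with arbitrary curves as edges, then two edges without a common endpoint intersect.
\end{proposition}

\section{NP-Hardness Outside the Class}\label{sec:hard}

\begin{theorem}\label{thm:hard}
\MD{} is NP-complete on bipartite planar graphs of minimum degree three, and on planar graphs of minimum degree four.
\end{theorem}
\begin{proof}
Membership in NP is clear. \textsc{Vertex Cover} is NP-complete on $3$-connected cubic planar graphs~\cite{Uehara,BKK}. Let $H$ be such a graph, embedded with $\varphi$ faces, and let $\tau$ be the size of its smallest vertex cover.

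Take a vertex $c_v$ for each vertex $v$ of $H$ and a vertex $f_F$ for each face $F$. For each edge $e$ and each end $v$ of $e$, take a vertex $p_{v,e}$ adjacent to $c_v$ and to $f_F$ for both faces $F$ at $e$. We complete this plane graph in two ways.
\begin{itemize}
\item To obtain $G_3$, attach a cube to each $f_F$ by identifying $f_F$ with one of its vertices.
\item To obtain $G_4$, first put a vertex $g_{v,F}$ into each face $f_F\,p_{v,e}\,c_v\,p_{v,e'}$ and join it to these four vertices. Then attach an octahedron to each $f_F$.
\end{itemize}
Both graphs are planar. The graph $G_3$ is bipartite with minimum degree three, and $G_4$ has minimum degree four. We call the attached cubes and octahedra \emph{gadgets}, and we write $X_v$ for the set of vertices with first subscript $v$. We claim that both graphs have metric dimension $2\varphi+\tau$.

Let $L$ be a resolving set. The neighbors of $f_F$ in its gadget can be told apart only by vertices of the gadget other than $f_F$. One such vertex does not suffice: in the cube it assigns at most two different distances to the three neighbors, and in the octahedron the four neighbors form two pairs of twins. This accounts for $2\varphi$ landmarks.

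Now let $e=uv$ be an edge of $H$, and let $z\notin X_u\cup X_v$. A geodesic from $z$ to $p_{u,e}$ contains $f_F$ for some face $F$ at $u$. If $e$ lies on $F$, then $f_F$ is adjacent to both $p_{u,e}$ and $p_{v,e}$. Otherwise $f_F$ is at distance three from $p_{u,e}$ and at distance at most three from $p_{v,e}$. So $d(z,p_{v,e})\le d(z,p_{u,e})$, and equality holds by symmetry. Hence the vertices $v$ with $L\cap X_v\ne\emptyset$ form a vertex cover, and $|L|\ge2\varphi+\tau$.

Conversely, take $c_v$ for every $v$ in a smallest vertex cover. In each gadget take two neighbors $a_F,b_F$ of $f_F$, chosen adjacent in the case of the octahedron. The vertices $a_F,b_F,f_F$ resolve the gadget, and any landmark outside the gadget can play the role of $f_F$. Every vertex of the gadget is within distance two of $a_F$ or $b_F$. A vertex outside the gadget with this property is at distance two from $a_F$ and within distance two of some other $f_{F'}$, and no vertex of the gadget has both of these properties. So the gadget vertices are distinguished from all other vertices.

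For the remaining vertices, the landmarks $a_F$ reveal the distances to all $f_F$. The vertices $c_v$, $g_{v,F}$ and $p_{v,e}$ are adjacent to zero, one and two of the $f_F$, respectively. As $H$ is $3$-connected, the $f_F$ at distance one and at distance two determine $v$, $(v,F)$ and $e$, respectively. Only the pairs $\{p_{u,e},p_{v,e}\}$ are left, and each is resolved by $c_u$ as well as by $c_v$.
\end{proof}

\section{Characterizing Resolving Sets of Solid Plane Graphs}\label{sec:char}

From now on, $G$ is a solid plane graph, drawn in the interior of a closed disc. We fix a \emph{midpoint} on every edge and a \emph{center} in every inner face.

\subsection{Walls}

Two edges of an inner face are \emph{opposite} if deleting them from its boundary leaves two paths whose lengths differ by at most one. An edge has one opposite edge in a face of even length, and two in a face of odd length. A curve that crosses an odd face between opposite edges \emph{turns left} if the shorter path is on its left, and it \emph{turns right} otherwise.

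\begin{definition}
Start at the midpoint of an edge with a \emph{sign}, left or right, and move away from the edge in each of the two directions by the following rule. On entering an inner face, go through its center to the midpoint of an opposite edge; if the face is odd, turn as the sign prescribes and then change the sign. On entering the outer face, continue to the boundary circle of the disc. The resulting curve is a \emph{wall}, and its two points on the circle are its \emph{ends}.
\end{definition}

Reversing the direction exchanges left and right turns. Hence the turns of a wall alternate along its whole length, and the wall has a well-defined sign at each of its edges. Every edge is crossed by two walls, one for each sign. We count them as two even if they differ only in the outer face. In the outer face we draw the walls disjointly. When two walls enter it through the same edge, the one with sign left runs to the left of the other.

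\begin{lemma}\label{lem:walls}
Every wall is a simple curve. The intersection of two walls is connected, and pairwise intersecting walls have a common point. Two walls that intersect also \emph{cross}, meaning that their ends alternate on the circle.
\end{lemma}
\begin{proof}
Define a plane graph $Q$ on the midpoints, the centers and the inner vertices of $G$. Join the midpoint of each edge to the inner ends of that edge and to the centers of the inner faces containing it. The inner faces of $Q$ are $4$-cycles, one for each incidence of an inner vertex of $G$ with a face. An inner vertex of $Q$ is an inner vertex of $G$, the midpoint of an edge with two inner ends, or the center of a face all of whose vertices are inner. In each case it has degree at least four. So every component of $Q$ is a squaregraph.

Between its two parts in the outer face, a wall follows a walk in $Q$. Two consecutive edges of this walk lie on a common inner face of $Q$ only if two opposite edges of $G$ share an inner vertex. Opposite edges share a vertex only in a triangle, and triangles have no inner vertices. So the walk is straight, and the first three assertions follow from Proposition~\ref{prp:square}.

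Suppose that two walls intersect. If they share no edge, they meet in a single center. Two disjoint pairs of opposite edges alternate around a face, so the walls cross there. If they share an edge, they have different signs on it. In each direction they run together until they reach an odd face or the outer face, where the wall with sign left leaves to the left of the other. As the two directions are opposite, the walls cross.
\end{proof}

A wall divides the rest of the disc into two \emph{sides}. It \emph{separates} points that lie in different sides. We say that it has \emph{type} $ab|cd$ if $a,b$ lie in one side and $c,d$ in the other.

\begin{lemma}\label{lem:dist}
A geodesic crosses each wall at most once. Consequently, $2d(a,b)$ is the number of walls that separate $a$ from $b$; a geodesic between two vertices of a side stays in that side; and $w\in I(a,b)$ if and only if no wall separates $w$ from both $a$ and $b$.
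\end{lemma}
\begin{proof}
Every edge is crossed by two walls. So a walk that crosses no wall twice has length equal to half the number of walls separating its ends, and it suffices to prove the first statement.

Let $a,a',\dots,b',b$ be a shortest geodesic that violates it. Its first and last edges cross the same wall $W$, with $a',b'$ in one side $C$ and $a,b$ in the other side $D$. Its part from $a'$ to $b'$ crosses no wall twice. Consider the faces that $W$ traverses between these two edges. Their boundaries provide a walk $P_C$ from $a'$ to $b'$ in $C$ and a walk $P_D$ from $a$ to $b$ in $D$. The lengths of these walks differ by at most one, because the turns of $W$ alternate.

Suppose that a wall $U$ crosses $P_C$ twice. Then $U$ meets $W$ in the centers of the corresponding faces and contains the part of $W$ between them. At both ends of this part it leaves $W$ into $C$. This is impossible, since $U\cap W$ is connected and $U$ crosses $W$. Hence $P_C$ has length $d(a',b')$. It follows that $d(a,b)\le d(a',b')+1$, a contradiction.
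\end{proof}

\begin{lemma}\label{lem:quartet}
For any four points $a,b,c,d$ of the disc, there do not exist three walls of types $ab|cd$, $ac|bd$ and $ad|bc$.
\end{lemma}
\begin{proof}
Three such walls would intersect pairwise. By Lemma~\ref{lem:walls} they have a common point and their union is a tree. So each region into which they divide the disc reaches the circle, and we may move the four points onto the circle. But a wall cannot separate the first and third of four points on a circle from the second and fourth.
\end{proof}

For the same reason, every region left by any two walls reaches the circle. We call sides $H_1,\dots,H_m$ \emph{private} for vertices $z_1,\dots,z_m$ if $z_j\in H_i$ holds exactly when $i=j$.

\begin{corollary}\label{cor:private}
Let $H_1,\dots,H_m$ be private for $z_1,\dots,z_m$.
\begin{enumerate}
\item[(a)] No point lies in three of the $H_i$.
\item[(b)] A side that contains none of the $z_j$ meets at most four of the $H_i$.
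\end{enumerate}
\end{corollary}
\begin{proof}
A point in $H_i\cap H_j\cap H_k$ would, together with $z_i,z_j,z_k$, contradict Lemma~\ref{lem:quartet}. For (b), let $W$ be the wall of the given side. If $H_i$ meets this side, then it meets both sides of $W$. The wall of $H_i$ then either crosses $W$ or is disjoint from it, and in both cases $H_i$ contains an end of $W$. Now apply (a) to the two ends.
\end{proof}

The last lemma on walls is needed for vertices of large degree. Fix a vertex $h$. A \emph{direction} of a vertex $w\ne h$ is the first half-edge of some geodesic from $h$ to $w$.

\begin{lemma}\label{lem:dir}
If $w$ and $w'$ have directions at angle at least $8$, then $h\in I(w,w')$.
\end{lemma}
\begin{proof}
We first show that walls $U,U'$ through edges $e,e'$ at $h$ are disjoint if the angle between $e$ and $e'$ is at least $4$. Suppose that they intersect, and let $Q$ be as in the proof of Lemma~\ref{lem:walls}.

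If $h$ is inner, then the midpoint of $e$, the vertex $h$ and the midpoint of $e'$ form a straight path in $Q$. By Proposition~\ref{prp:square}, $U$ and $U'$ meet on this path. Then one of them contains both midpoints and, by convexity, also $h$. This is impossible.

Let $h$ be on the outer face. Since $e$ and $e'$ belong to the same component of $Q$, there are consecutive edges $e=e_0,\dots,e_k=e'$ at $h$ with only inner faces between them, and $k\ge4$. Their midpoints and the centers of these faces form a straight path, because $Q$ has no face at $h$. Again $U$ and $U'$ meet on this path, so one of them crosses three consecutive edges at $h$. It then turns the same way in two consecutive triangles, which is also impossible.

It follows that the sides of $U$ and $U'$ that avoid $h$ are disjoint. Now let $\alpha,\alpha'$ be the given directions. In each of the two ranges between them choose a half-edge $(h,u_i)$, $i=1,2$, at angle at least $4$ from both. Let $H_i$ be a side that contains $u_i$ but not $h$. The vertex $w$ lies beyond the walls through $\alpha$, and $w'$ lies beyond those through $\alpha'$. So $H_1$ and $H_2$ are disjoint from each other and contain neither $w$ nor $w'$.

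Extend the path $u_1hu_2$ inside $H_1$ and $H_2$ to a simple curve with both ends on the circle. The geodesics from $h$ to $w$ and $w'$ that start with $\alpha$ and $\alpha'$ meet this curve only in $h$, so it separates $w$ from $w'$. A geodesic from $w$ to $w'$ avoids $H_1\cup H_2$, and therefore it contains $h$.
\end{proof}

\subsection{A Characterization}

Let $p=\{x,y\}$ be a pair of distinct vertices. We write $Z(p)$ for the set of vertices that do not resolve $p$. A vertex $v\in Z(p)$ is a \emph{root} of $p$ if no other vertex of $Z(p)$ lies in $I(v,x)$. For $z\in Z(p)$ we have $Z(p)\cap I(z,x)=Z(p)\cap I(z,y)$. So the definition is symmetric in $x$ and $y$, and every $z\in Z(p)$ has a root in $I(z,x)\cap I(z,y)$. The pair $p$ is \emph{essential} if it has at least two roots.

A half-edge $(v,u)$ is \emph{hidden} from a set $L$ if $d(z,u)=d(z,v)+1$ for all $z\in L$.

\begin{Req}\label{req:hidden}
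At every vertex, at most one half-edge is hidden from $L$.
\end{Req}

\begin{Req}\label{req:ess}
Every essential pair is resolved by a vertex of $L$.
\end{Req}

\begin{theorem}\label{thm:char}
A set $L$ is resolving if and only if it satisfies Requirements~\ref{req:hidden} and~\ref{req:ess}.
\end{theorem}
\begin{proof}
If $(v,u)$ and $(v,u')$ are hidden, then $L$ does not resolve $u,u'$. So both requirements are necessary. Conversely, suppose that both hold and that $L\subseteq Z(p)$ for some $p=\{x,y\}$. By Requirement~\ref{req:hidden}, $L$ is nonempty, so $p$ has a root $v$. By Requirement~\ref{req:ess} this root is unique, and hence it lies on geodesics from every landmark to $x$ and to $y$. The half-edges that start geodesics from $v$ to $x$ and to $y$ are therefore hidden. They are distinct because $v$ is a root, a contradiction.
\end{proof}

This characterization holds in every graph. Its value for solid graphs is that every essential pair can be assigned a place, as we show next.

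Let $\cS(p)$ be the set of walls that separate $x$ from $y$. By Lemma~\ref{lem:dist}, a vertex lies in $Z(p)$ if and only if it is on the side of $x$ for exactly half of the walls in $\cS(p)$. Two vertices of $Z(p)$ belong to the same \emph{fiber} of $p$ if no wall of $\cS(p)$ separates them. For $z,z'\in Z(p)$ we obtain two facts.
\begin{itemize}
\item[(F1)] There are equally many walls of type $xz|yz'$ and of type $xz'|yz$.
\item[(F2)] If $z$ and $z'$ lie in different fibers, then no wall has type $xy|zz'$.
\end{itemize}
The second follows from the first and Lemma~\ref{lem:quartet}.

\begin{lemma}\label{lem:place}
If $v$ and $v'$ are distinct roots of $p=\{x,y\}$, then $I(x,y)\cap I(v,v')\neq\emptyset$.
\end{lemma}
\begin{proof}
Suppose that $w\in I(v,x)\cap I(v',y)$. The right-hand sides of the inequalities $d(v,y)\le d(v,w)+d(w,y)$ and $d(v',x)\le d(v',w)+d(w,x)$ add up to $d(v,x)+d(v',y)$, and so do the left-hand sides. So both are equalities, and $w\in Z(p)$. Since $v$ and $v'$ are roots, $v=w=v'$, a contradiction. Hence $I(v,x)\cap I(v',y)=\emptyset$, and likewise $I(v,y)\cap I(v',x)=\emptyset$.

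Assume that $I(x,y)\cap I(v,v')$ is empty as well. We claim that each of $x,y,v,v'$ is separated from the other three by a wall. If $v,v'$ lie in different fibers, this follows from Lemma~\ref{lem:dist} and (F2), as $x,y\notin I(v,v')$ and $v,v'\notin I(x,y)$. If they lie in the same fiber, then half of $\cS(p)$ cuts off $x$ and the other half cuts off $y$. Moreover $v\notin I(v',x)$, so some wall separates $v$ from $v'$ and $x$. This wall is not in $\cS(p)$, so it also separates $v$ from $y$. The same argument applies to $v'$.

Join the four vertices pairwise by geodesics. Join each of them to a point outside the disc by a curve that stays in the side cutting it off until it leaves the disc. This is a drawing of $K_5$ that contradicts Proposition~\ref{prp:HT}.
\end{proof}

We now treat both requirements in the same language.

\begin{definition}\label{def:constraint}
The \emph{constraints} are the half-edges and the essential pairs. A vertex $z$ \emph{satisfies} a half-edge $(v,u)$ if $d(z,u)\le d(z,v)$, and it satisfies an essential pair if it resolves it. A set satisfies a constraint if one of its vertices does.

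Every constraint has an \emph{anchor}, which is a half-edge. A half-edge is its own anchor. For an essential pair $\{x,y\}$, fix two roots $v,v'$ and a vertex $\ell\in I(x,y)\cap I(v,v')$. Its anchor is the first half-edge of a geodesic from $\ell$ to whichever of $x,y$ is farther from $\ell$, with ties broken arbitrarily. The \emph{place} of a constraint with anchor $(\ell,u)$ is $\ell$.
\end{definition}

Thus a half-edge is hidden from $L$ exactly when $L$ does not satisfy it. All constraints and anchors can be computed from the distance matrix in polynomial time.

\subsection{Three Fibers}

In a square grid, $Z(p)$ may contain a long diagonal whose vertices all lie in different fibers. The next lemma restricts such configurations.

\begin{lemma}\label{lem:three}
Among three vertices in distinct fibers of $p=\{x,y\}$ there is exactly one, their \emph{middle}, that is not separated from the other two by any wall of $\cS(p)$. The middle lies in $I(x,y)$ and is the only vertex of its fiber.
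\end{lemma}
\begin{proof}
Call the vertices $z_1,z_2,z_3$. Consider the walls of $\cS(p)$ that separate $z_i$ from the other two. Let $a_i$ of them have $z_i$ on the side of $x$, and let $b_i$ of them have it on the side of $y$. Since each $z_i$ is on the side of $x$ equally often, $a_i-b_i$ does not depend on $i$. Lemma~\ref{lem:quartet}, applied to $x,z_1,z_2,z_3$, shows that some $a_i$ is zero. Likewise some $b_j$ is zero. Hence $a_i=b_i$ for all $i$, and we may assume that $a_2=b_2=0$. As the fibers are distinct, $a_1,b_1,a_3,b_3$ are positive. So $z_2$ is the unique middle.

Write $(c_0,c_1,c_2,c_3)=(x,z_1,y,z_3)$, with indices modulo $4$. We have found, for each $i$, a side $K_i$ that contains $c_i$ and $c_{i+1}$ but none of the other three vertices. Suppose that $z_2\notin I(x,y)$. Then some side $K$ contains $z_2$ but neither $x$ nor $y$. By (F2) it contains neither $z_1$ nor $z_3$.

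Draw geodesics from each $c_i$ to $c_{i+1}$ and to $z_2$. Join all five vertices to a point outside the disc, where the curve from $z_2$ runs to the circle within $K$ and the curve from $c_i$ does so within $K_{i-1}\cap K_i$. For any two of these edges without a common endpoint, one of the sides $K,K_0,\dots,K_3$ contains one edge (as far as it lies in the disc) and avoids the other. But the graph has six vertices and thirteen edges, so it is not planar. This contradicts Proposition~\ref{prp:HT}.

The argument applies to every vertex in the fiber of $z_2$, so the whole fiber lies in $I(x,y)$. Every wall that separates two vertices of $I(x,y)$ belongs to $\cS(p)$. Hence the fiber is a single vertex.
\end{proof}

We call a vertex \emph{central} for $p$ if it is the middle of some triple in distinct fibers of $p$.

\subsection{Landmarks Behind a Wall}

Vertices $z_1,\dots,z_m$ and constraints $\gamma_1,\dots,\gamma_m$ form an \emph{induced matching} of size $m$ if $z_j$ satisfies $\gamma_i$ exactly when $i=j$. We first exclude one special kind of induced matching.

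\begin{lemma}\label{lem:diagonal}
There is an absolute constant that bounds the size of every induced matching of vertices $z_i$ and pairs $p_i$ in which $z_j$ is central for $p_i$ whenever $j<i$.
\end{lemma}
\begin{proof}
Suppose that the matching is large, and let $\{x,y\}$ be its last pair. All vertices $z_j$ but the last are central for $\{x,y\}$. So they lie in $I(x,y)$ and in distinct fibers, and every wall that separates two of them separates $x$ from $y$. Color each triple of them by the position of its middle. By Ramsey's theorem we find five of them, renamed $z_1,\dots,z_5$ along with their pairs, whose triples all have the same color.

The middle cannot always be the first vertex. In that case a wall separating $z_1$ from $z_2$ would have $z_3$ and $z_4$ on the side of $z_1$, and $z_2$ would not be the middle of $z_2,z_3,z_4$. Symmetrically, it cannot always be the last. Hence every wall that separates two of the five vertices separates $z_1,\dots,z_j$ from $z_{j+1},\dots,z_5$ for some $j$. We say that it lies in \emph{gap} $j$, and we call its side containing $z_1$ \emph{low} and its other side \emph{high}. The wall is \emph{red} if $x$ is low and \emph{blue} if $y$ is low. By (F1), each gap contains equally many red and blue walls, and at least one of each.

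\medskip\noindent
\textbf{Claim.} Let $P$ and $P'$ be walls of the same color in gaps $j<j'$. Then every vertex that is low for $P$ is low for $P'$.

\smallskip\noindent
Say that both are red, and suppose that $w$ is low for $P$ and high for $P'$. Let $M$ be a blue wall in gap $k$. If $k<j'$, then $w$ is low for $M$, since otherwise $P,P',M$ violate Lemma~\ref{lem:quartet} on $w,y,z_1,z_{j'}$. If $k>j$, then $w$ is high for $M$, since otherwise they violate it on $w,x,z_{j+1},z_5$. For $j'\ge j+2$, the choice $k=j+1$ gives a contradiction. This proves the claim for such gaps, and by symmetry it does so for both colors. For $j'=j+1$, choose gaps $k\le j$ and $k+2\ge j+1$. Then $w$ is low for a blue wall in gap $k$ and high for a blue wall in gap $k+2$, which we have just excluded. The claim follows.

\medskip
Now consider $p_4=\{x_4,y_4\}$. Give a wall in a gap the value $+1$ if $x_4$ is low and $y_4$ is high, the value $-1$ in the reverse case, and the value $0$ otherwise. Let $s_j$ be the sum of the values in gap $j$. By Lemma~\ref{lem:dist}, $d(z,x_4)-d(z,y_4)$ increases by $s_j$ when $z$ moves from $z_j$ to $z_{j+1}$. Among the five vertices only $z_4$ resolves $p_4$, so $s_3=-s_4\neq0$.

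The vertices $z_1,z_2,z_3$ are central for $p_4$ and hence lie in distinct fibers. By (F1), gap~$1$ contains a wall of value $+1$ and gap~$2$ contains a wall of value $-1$. By the claim, walls of the same color in different gaps never have opposite nonzero values. So these two walls have different colors. Exchanging the names of the colors if necessary, we may assume that the first is red. Then in gaps $3$ and $4$ every red wall has value $0$ or $+1$, and every blue wall has value $0$ or $-1$.

If $s_3>0$, then gap~$4$ contains a blue wall of value $-1$. By the claim, every blue wall in gap~$3$ is nested between this wall and the blue wall of value $-1$ in gap~$2$, so it has value $-1$ too. Half of the walls in gap~$3$ are blue, and hence $s_3\le0$, a contradiction. If $s_3<0$, the same argument with red walls gives $s_3\ge0$.
\end{proof}

The following is the main lemma of the paper.

\begin{lemma}\label{lem:behind}
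There is an absolute constant that bounds the size of every induced matching whose vertices lie in one side $C$ of a wall $W$ and whose constraints have their places in the other side $D$.
\end{lemma}
\begin{proof}
We may assume that all constraints are of the same kind and that the size $m$ is large.

Suppose first that they are half-edges $(v_i,u_i)$. A vertex satisfies $(v_i,u_i)$ if and only if it lies on the side of $u_i$ for at least one of the two walls through this edge. So there are private sides $H_i$ for the $z_i$ with $u_i\in H_i$. If $u_i\in C$, then $W$ crosses the edge $v_iu_i$ and every $z_j$ satisfies the constraint, which is not the case. Hence every $H_i$ meets $D$, and $m\le4$ by Corollary~\ref{cor:private}(b).

Now let the constraints be essential pairs $p_i=\{x_i,y_i\}$. The place of $p_i$ lies in $D$, on a geodesic from $x_i$ to $y_i$, and on a geodesic between two roots. So we may assume that $y_i\in D$, and there is a vertex $z_i'\in Z(p_i)\cap D$.

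The vertices of $Z(p_i)\cap C$ that are not central for $p_i$ all lie in one fiber. Indeed, let $z,\tilde z\in Z(p_i)\cap C$ lie in different fibers. Then $x_i\in C$ by (F2), so $W\in\cS(p_i)$. Thus $z_i'$ lies in a third fiber, and it is not the middle of $z,\tilde z,z_i'$. So $z$ or $\tilde z$ is central.

Color each pair of indices $i<j$ according to whether $z_i$ is central for $p_j$ and whether $z_j$ is central for $p_i$. By Ramsey's theorem and Lemma~\ref{lem:diagonal}, applied to the given order and to its reverse, we may assume that $z_j$ is never central for $p_i$. For each $i$, the vertices $z_j$ with $j\ne i$ then lie in one fiber of $p_i$. As $z_i\notin Z(p_i)$, some wall of $\cS(p_i)$ separates $z_i$ from all of them. This yields private sides $H_i$ for the $z_i$, each of which contains $x_i$ or $y_i$.

Discard the at most four indices for which $H_i$ meets $D$. For the others we have $x_i\in H_i\subseteq C$, so $W$ has type $x_iz_j|y_iz_i'$ for $j\neq i$. By (F1) there is a wall of type $x_iz_i'|y_iz_j$. Let $E_i$ be its side containing $x_i$ and $z_i'$. This side meets $D$ and contains no $z_j$ with $j\ne i$. By Corollary~\ref{cor:private}(b), at most four indices have $z_i\in E_i$, and we discard these too.

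Each remaining $E_i$ meets both $C$ and $D$, so it contains an end of $W$. Keeping half of the indices, we may assume that it is the same end for all of them. By Corollary~\ref{cor:private}(a), any three indices now include two, $i$ and $k$, with $x_k\in E_i$. Since $m$ is large, Ramsey's theorem gives eleven indices any two of which are related in this way, in one order or the other. So some $E_i$ contains $x_k$ for five indices $k$. Then $E_i$ meets five of the private sides $H_k$ and contains none of the $z_j$. This contradicts Corollary~\ref{cor:private}(b).
\end{proof}

\section{Algorithm for Solid Plane Graphs}\label{sec:alg}

We first construct the tree along which the algorithm proceeds. We then show that little information has to cross each of its cuts, and finally we describe the dynamic program.

\subsection{The Decomposition Tree}

Let $\Omega$ be the set of all vertices and half-edges of $G$.

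\begin{definition}\label{def:simple}
A partition $(A,B)$ of $\Omega$ is \emph{simple} if there are a vertex $h$ and a set $\cW$ of at most three walls such that
\begin{enumerate}
\item[(i)] the half-edges at $h$ that lie in $A$ are consecutive in the cyclic order;
\item[(ii)] every vertex other than $h$ lies in the same part as all half-edges at it;
\item[(iii)] if an edge $uv$ is not crossed by a wall of $\cW$, then $(u,v)$ and $(v,u)$ lie in the same part.
\end{enumerate}
\end{definition}

The definition is symmetric in $A$ and $B$, and it does not matter which part contains $h$.

Order the ends of all walls clockwise from a base point on the circle, and direct each wall from its earlier end to its later end. For an inner face $F$, let $W_F$ be the wall through $F$ that starts earliest. The \emph{exit} of $F$ is the edge through which $W_F$ leaves $F$.

\begin{lemma}\label{lem:exit}
If the exit of $F$ leads to an inner face $F'$, then $W_{F'}=W_F$.
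\end{lemma}
\begin{proof}
Otherwise $W_{F'}$ starts earlier than $W_F$, and so it does not pass through $F$. At least three walls pass through $F$, and only two of them cross its exit. Let $U$ be one that does not. Then $U$ crosses $W_F$, and $U\cap W_F$ lies before the exit. So $U$ separates the center of $F'$ from the start of $W_F$. The starts of $W_F$ and $W_{F'}$ both precede the two ends of $U$, and hence they lie in the same side of $U$. It follows that $W_{F'}$ intersects $U$.

The three walls now intersect pairwise, so they have a common point. But $U\cap W_F$ lies before the exit of $F$, while $W_{F'}\cap W_F$ lies after it.
\end{proof}

\begin{lemma}\label{lem:tree}
One can compute in polynomial time a rooted binary tree with leaf set $\Omega$ such that, for every node, the set $A$ of leaves below it yields a simple partition $(A,\Omega\setminus A)$.
\end{lemma}
\begin{proof}
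By Lemma~\ref{lem:exit}, following the exits from any inner face $F$ leads along $W_F$ to the outer face. So the exits form a spanning tree $T^*$ of the dual graph. By planar duality, the other edges form a spanning tree $T$ of $G$.

Let $J$ be a set of consecutive half-edges at a vertex $v$. Define $A(v,J)$ to consist of $J$ and of all components of $T-v$ that are attached to $v$ by a half-edge of $J$, together with the half-edges at their vertices. We check that $A(v,J)$ yields a simple partition with $h=v$ and two walls. This is trivial if $J$ contains no half-edge or all half-edges at $v$. Otherwise let $F_1,F_2$ be the faces at the two corners of $v$ that delimit $J$. Close the path of $T^*$ between $F_1$ and $F_2$ through these corners and $v$. The resulting closed curve meets $T$ only in $v$, and it separates $A(v,J)$ from the rest of $\Omega\setminus\{v\}$. Every edge that it crosses is crossed by $W_{F_1}$ or $W_{F_2}$, where a wall is omitted if its face is the outer one. This gives (i)--(iii).

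Root $T$ arbitrarily. Let $\Omega_v$ consist of $v$, its descendants, and all half-edges at these vertices. We assemble $\Omega_v$ by unions of two sets at a time. List the half-edges at $v$ in cyclic order, so that the one to the parent, if any, comes last. For each other half-edge $(v,u)$, the set $A(v,\{(v,u)\})$ equals $\{(v,u)\}\cup\Omega_u$ if $u$ is a child of $v$, and $\{(v,u)\}$ otherwise. Unite these sets one by one in the listed order. Then add $v$, and finally add the half-edge to the parent.

Every set that occurs is a singleton, a set $A(v,J)$, a set $A(v,J)\cup\{v\}$, or a set $\Omega_v$. A singleton needs at most one wall. For $\Omega_v$ we add a wall through the edge to the parent.
\end{proof}

We identify each node of this tree with its set of leaves.

\subsection{Boundary Conditions}

\begin{lemma}\label{lem:cut}
There is an absolute constant $\kappa$ with the following property. For every simple partition $(A,B)$, every induced matching whose vertices lie in $B$ and whose constraints are anchored in $A$ has size at most $\kappa$.
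\end{lemma}
\begin{proof}
Let $h$ and $\cW$ be as in Definition~\ref{def:simple}. By (i), at most $42$ half-edges at $h$ lie in $B$ and are within angle $21$ of a half-edge in $A$. Add to $\cW$ a wall through each of them. Two vertices belong to the same \emph{cell} if no wall of $\cW$ separates them. The number of cells is bounded by a constant.

Consider a large induced matching with vertices $z_j$. We may assume that no $z_j$ equals $h$, that all $z_j$ lie in one cell, and that the places of all constraints lie in one cell. If these two cells differ, Lemma~\ref{lem:behind} bounds the size. So assume that they coincide. We show that each constraint is then satisfied by all of the $z_j$ or by none, which is a contradiction.

Fix a constraint with anchor $(\ell,u)$. A geodesic from $\ell$ to $z_j$ crosses no wall of $\cW$, so by (ii) and (iii) it contains $h$. In particular, $h$ lies in the common cell. Let $\alpha$ be a direction of $\ell$ from $h$ if $\ell\ne h$, and let $\alpha=(\ell,u)$ if $\ell=h$. By (ii) and (iii), $\alpha\in A$. For the same reason every direction of every $z_j$ lies in $B$, and it is not one of the half-edges for which we added a wall. So its angle with $\alpha$ is at least $22$.

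Call a vertex $w$ \emph{screened} if $h\in I(z_j,w)$ for all $j$. By Lemma~\ref{lem:dir}, $w$ is screened if it equals $h$ or has a direction within angle $14$ of $\alpha$. If $w$ and $w'$ are screened, then $d(z_j,w)-d(z_j,w')$ does not depend on $j$.

Suppose that the constraint is the half-edge $(\ell,u)$. The vertex $\ell$ is screened. If $u=h$ or $\ell=h$, then so is $u$. Otherwise $h\notin I(\ell,u)$, so the directions of $u$ are within angle $7$ of $\alpha$, and again $u$ is screened. This settles the case.

Suppose that the constraint is an essential pair $\{x,y\}$, and let $v,v'$ be the roots fixed in Definition~\ref{def:constraint}. We are done if $x$ and $y$ are screened. So let $y$ have a direction $\beta$ at angle at least $15$ from $\alpha$. We claim that $\alpha$ is a direction of $x$. If $\ell\neq h$, then $h\in I(\ell,y)$ by Lemma~\ref{lem:dir}, and the claim follows from $\ell\in I(x,y)$. If $\ell=h$, then $\alpha$ is a direction of $x$ or of $y$. We may assume that $y$ is not screened, so $\alpha$ was chosen as a direction of $x$, and hence $d(h,x)\ge d(h,y)$. In both cases $x$ is screened. Moreover, every half-edge at $h$ is at angle at least $8$ from $\alpha$ or from $\beta$. So every vertex $z$ satisfies $h\in I(z,x)$ or $h\in I(z,y)$. There are three possibilities.
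\begin{itemize}
\item $d(h,x)>d(h,y)$. As $x$ is screened, $d(z_j,x)>d(z_j,y)$ for all $j$. So all $z_j$ satisfy the constraint.
\item $d(h,x)=d(h,y)$. Then $h$ does not resolve the pair, and it lies in $I(z,x)$ or $I(z,y)$ for every root $z$. So $h$ is the only root, although the pair is essential.
\item $d(h,x)<d(h,y)$. Then $\ell\ne h$. A vertex $z$ with $h\in I(z,y)$ resolves the pair, so this holds for neither $v$ nor $v'$. Their directions are therefore within angle $7$ of $\beta$, and thus at angle at least $8$ from $\alpha$. Hence $h\in I(v,\ell)\cap I(\ell,v')$, which contradicts $\ell\in I(v,v')$.\qedhere
\end{itemize}
\end{proof}

Let $\Gamma(A)$ be the set of constraints anchored in $A$. Two sets of vertices \emph{agree on} $\Gamma(A)$ if they satisfy the same constraints of $\Gamma(A)$.

\begin{corollary}\label{cor:core}
Let $(A,B)$ be simple. Every set of vertices in $B$ has a subset of size at most $\kappa$ that agrees with it on $\Gamma(A)$.
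\end{corollary}
\begin{proof}
Take a minimal subset that agrees with it. Each vertex of this subset is the only one to satisfy some constraint of $\Gamma(A)$, and this gives an induced matching.
\end{proof}

We can now define what the algorithm stores. A vertex is \emph{split} by a node $A$ if it has half-edges both inside and outside $A$. By Definition~\ref{def:simple}(ii), each node splits at most one vertex.

\begin{definition}
A \emph{partial solution} at a node $A$ is a triple $(L',J,K)$ of vertex sets with $J\subseteq L'\subseteq A$, $K\cap A=\emptyset$ and $|J|,|K|\le\kappa$, such that
\begin{itemize}
\item $L'\cup K$ resolves every essential pair anchored in $A$, and
\item at each vertex, at most one half-edge in $A$ is hidden from $L'\cup K$.
\end{itemize}
Its \emph{weight} is the weight of $L'$. Its \emph{boundary condition} is $(J,K,S)$, where $S$ is the set of vertices that are split by $A$ and have a half-edge in $A$ hidden from $L'\cup K$.
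\end{definition}

Here $J$ records landmarks that the rest of the graph may rely on, and $K$ records landmarks that are expected from it. At each node there are at most $2(n+1)^{2\kappa}$ boundary conditions, where $n=|V(G)|$.

\subsection{Algorithm}

The algorithm processes the tree of Lemma~\ref{lem:tree} from the leaves to the root and computes a table of partial solutions for each node $A$. It first lists candidates for $L'$. At a leaf, the candidates are all sets of vertices in $A$. At a node with children $A_1$ and $A_2$, they are the unions $L_1\cup L_2$, where $L_i$ is the first component of an entry in the table of $A_i$. For each candidate $L'$, the algorithm tries all sets $J$ and $K$ of size at most $\kappa$ and tests whether $(L',J,K)$ is a partial solution. For each boundary condition that occurs, it keeps one partial solution of least weight. Finally it outputs the set $L'$ of a lightest entry at the root.

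\begin{proof}[Proof of Theorem~\ref{thm:main}]
The tree has $O(n)$ nodes and the tables have polynomial size, so the algorithm runs in polynomial time. At the root we have $K=\emptyset$, and every constraint is anchored in $\Omega$. Hence every entry there gives a resolving set, by Theorem~\ref{thm:char}. Let $L$ be a resolving set of minimum weight. It remains to show that the root has an entry whose weight is at most that of $L$.

We choose two sets of size at most $\kappa$ for every node $A$. The set $J_A\subseteq L\cap A$ will agree with $L\cap A$ on $\Gamma(\Omega\setminus A)$, and the set $K_A\subseteq L\setminus A$ will agree with $L\setminus A$ on $\Gamma(A)$. The sets $J_A$ are chosen from the leaves upward. At a leaf, let $J_A=L\cap A$. If $A$ has children $A_1,A_2$, then $J_{A_1}\cup J_{A_2}$ agrees with $L\cap A$ on $\Gamma(\Omega\setminus A)$, and Corollary~\ref{cor:core} gives a suitable
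\[
J_A\subseteq J_{A_1}\cup J_{A_2}.
\]
The sets $K_A$ are chosen from the root downward, starting with $K_\Omega=\emptyset$. The set $K_A\cup J_{A_2}$ agrees with $L\setminus A_1$ on $\Gamma(A_1)$, and symmetrically for $A_2$. So Corollary~\ref{cor:core} gives suitable sets
\[
K_{A_1}\subseteq K_A\cup J_{A_2}\qquad\text{and}\qquad K_{A_2}\subseteq K_A\cup J_{A_1}.
\]
Let $S_A$ be the set of vertices that are split by $A$ and have a half-edge in $A$ hidden from $L$.

We prove by induction that the table of $A$ has an entry whose weight is at most that of $L\cap A$ and whose boundary condition is $(J_A,K_A,S)$ for some $S\subseteq S_A$. It suffices to show that the algorithm examines such a partial solution. At a leaf, $(L\cap A,J_A,K_A)$ will do, because $(L\cap A)\cup K_A$ agrees with $L$ on $\Gamma(A)$.

Let $A$ have children $A_1,A_2$. Let $L_1,L_2$ come from the entries provided by induction, and put $L'=L_1\cup L_2$. The displayed inclusions give $J_A\subseteq L'$ and
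\[
L_i\cup K_{A_i}\subseteq L'\cup K_A\qquad(i=1,2).
\]
So $L'\cup K_A$ resolves every essential pair anchored in $A$, and at each vertex it leaves at most one half-edge hidden in each $A_i$. Suppose that some vertex had a hidden half-edge in both $A_1$ and $A_2$. It would be split by both children and would therefore lie in $S_{A_1}\cap S_{A_2}$. Then $L$ would violate Requirement~\ref{req:hidden}. Hence $(L',J_A,K_A)$ is a partial solution, and its weight is at most that of $L\cap A$.

Finally, suppose that a vertex split by $A$ has a half-edge in $A_i$ that is hidden from $L'\cup K_A$. This vertex is also split by $A_i$, so it lies in $S_{A_i}$ and hence in $S_A$. This completes the induction, and the case $A=\Omega$ proves the theorem.
\end{proof}

\section{Conclusions and Open Problems}

\WMD{} is polynomial on solid plane graphs, and relaxing either condition in their definition makes even the unweighted problem NP-complete. Since the problem is hard at treewidth two~\cite{Benoit}, width does not explain why outerplanar graphs are tractable. The absence of positive curvature at inner vertices does, and it applies equally to grids without holes.

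The exponent of our algorithm comes from Ramsey's theorem and is very large. On outerplanar graphs the algorithm is much slower than that of~\cite{DPSV}. It would be useful to identify explicitly the landmarks that must be remembered at a cut.

The main question left open concerns the other two classical families of plane graphs of nonpositive curvature~\cite{CDV}. In one, all inner vertices have degree at least six. In the other, all inner faces have length at least six and all inner vertices have degree at least three. They contain the triangular and the hexagonal grids without holes. Their distances are also described by walls, but Lemma~\ref{lem:quartet} fails for them, and our proof does not apply. We conjecture that the problem is polynomial on both. We also do not know the complexity on grid graphs with a fixed positive number of holes.

\end{document}
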